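\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cc}{2^{\aleph_0}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\omf}{P(\omega)/{\rm fin}}
\newcommand{\subs}{\subseteq}

\begin{document}

\title{$\Delta$-systems and projections in the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Wofsey's theorem that Hechler's generic well-ordered sequences in $\omf$ stay maximal among the projections of the Calkin algebra. Maximality is read off from the $\Delta$-system argument that proves the countable chain condition, without passing to an intermediate model. The same method proves the companion theorem on maximal families of orthogonal projections.
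\end{abstract}

\maketitle

Write $\Bc$ for the bounded operators on $l^2(\omega)$ and $\pi$ for the map from $\Bc$ onto the Calkin algebra, its quotient by the compact operators. The projections of the Calkin algebra form a partially ordered set $\Pc$, in which $a\leq c$ means $(1-c)a=0$. Each $A\subs\omega$ determines a coordinate projection $P_A\in\Bc$, and $A\mapsto\pi(P_A)$ induces the \emph{diagonal embedding} of $\omf$ into $\Pc$.

Hadwin \cite{Had} proved that the Continuum Hypothesis leaves only one order type for a maximal chain in $\Pc$. Wofsey \cite{Wof} showed that consistently there is more than one. His main results, Theorems 1.4 and 1.7 of \cite{Wof}, concern two notions of forcing that go back to Hechler \cite{Hec} and are defined below:
\begin{enumerate}
\item For regular uncountable $\kappa$, the poset $T_\kappa$ adds a $\lambda$-limit in $\Pc$ for every regular uncountable $\lambda\leq\kappa$.
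\item For a family $\Xc$ of disjoint uncountable sets, the poset $U_\Xc$ adds a maximal orthogonal family in $\Pc$ of size $|X|$ for every $X\in\Xc$.
\end{enumerate}
These do not follow just by applying the diagonal embedding to Hechler's results, since that embedding can destroy maximality \cite[Section 2]{Wof}. Bice \cite[Section 7]{Bic} studies further which towers it preserves.

The only earlier proofs of (1) and (2) that we know are Wofsey's. He characterizes noncompactness by sequences of ``$\epsilon$-blocks'', and uses nice names to place a putative counterexample and its blocks in the extension by a complete subforcing. A density argument, in which conditions are altered outside the subforcing, then makes a further generic set cover infinitely many blocks. For (2), the blocks must also be split and estimated again.

We keep his generic families and his aim of making a generic set cover a finite set on which a given operator is large. But we start from the witnesses to \emph{compactness}, one condition for each generic set, and thin them to a $\Delta$-system. An extension of the root finds a finite set on which the operator is large, and amalgamating it with one member of the system gives a contradiction. Blocks, complete subforcings and the analysis of a name for the operator all disappear. The $\Delta$-system lemma, which replaces them, is already needed in \cite{Wof} for the chain condition. The argument also treats $\lambda=\kappa$ and $\lambda<\kappa$ at once.

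Using the root of a $\Delta$-system as a limit of its members is a familiar device in forcing. Compare the Fr\'echet-linked sets of Mej\'ia \cite{Mej}, which were inspired by Miller \cite{Mil} and are used in \cite{Mej,BCM} to preserve Hechler's maximal almost disjoint family. Our contribution is the observation that this device alone proves (1) and (2), as we show in Sections 1 and 2. We assume only the basic theory of forcing and the $\Delta$-system lemma, for which see \cite{Kun}.

\section{Generic limits in $\Pc$}

All the operator theory we need is the following standard fact.

\begin{lemma}\label{tail}
Let $S\in\Bc$, $A\subs\omega$ and $\epsilon>0$.
\begin{itemize}
\item[(a)] If $SP_A$ is compact, then $\|SP_{A\setminus n}\|\leq\epsilon$ for all large $n$.
\item[(b)] If $\|\pi(SP_A)\|>\epsilon$ and $n\in\omega$, then $\|SP_{A\cap[n,m)}\|>\epsilon$ for all large $m$.
\end{itemize}
\end{lemma}
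\begin{proof}
For (a), $\|KP_{\omega\setminus n}\|\to0$ holds when $K$ has rank one, and hence, by linearity and approximation, whenever $K$ is compact. For (b), we have $\|SP_{A\setminus n}\|\geq\|\pi(SP_A)\|>\epsilon$, so $\|SP_{A\setminus n}v\|>\epsilon$ for some finitely supported unit vector $v$.
\end{proof}

\begin{definition}
A \emph{$\lambda$-limit} in $\Pc$ consists of a strictly increasing sequence $(a_\alpha)_{\alpha<\lambda}$ and a strict upper bound $b$ for it, such that no $c<b$ is a strict upper bound.
\end{definition}

Fix a regular uncountable cardinal $\kappa$. A condition in $T_\kappa$ is a matrix $f:F\times n\to2$, with a specified finite set of \emph{columns} $F\subs\kappa$ and \emph{height} $n\in\omega$. A condition $g$ of height $m$ extends $f$, written $g\leq f$, if it contains $f$ as a submatrix and each new row $g(\cdot,k)$, $n\leq k<m$, is nondecreasing on $F$. For convenience we attach to every condition one more column, indexed by $\kappa$ and filled with $1$'s. This does not affect the ordering.

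Adding columns without changing the height always gives an extension. The height can also be increased at will. So if $f$ forces a statement to hold for all large $m$, then some $g\leq f$ forces it with $m$ equal to the height of $g$: decide a threshold, then add rows. We always apply Lemma \ref{tail} in this way.

\begin{lemma}\label{root}
Let $|I|$ be regular and uncountable, and let $f_i:F_i\times n_i\to2$ $(i\in I)$ be extensions of a condition $e$. There are a set $J\subs I$ of size $|I|$ and a condition $f:R\times n\to2$ extending $e$ such that
\[n_i=n,\qquad f\subs f_i,\qquad F_i\cap F_j=R\qquad\text{for all distinct }i,j\in J.\]
\end{lemma}
\begin{proof}
By the $\Delta$-system lemma, $|I|$ many of the $F_i$ have the same pairwise intersection $R$. There are only countably many possibilities for $n_i$ and the restriction of $f_i$ to $R\times n_i$, so we may take these to be a fixed $n$ and $f$. Since $R$ contains the columns of $e$, we have $f\leq e$.
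\end{proof}

Here $f_i\cup f_j$ extends both $f_i$ and $f_j$. Thus $T_\kappa$ is ccc, and it preserves cardinals and cofinalities.

Given a generic filter $G$ and $\alpha\leq\kappa$, put
\[A_\alpha=\{k:({\textstyle\bigcup}G)(\alpha,k)=1\},\qquad a_\alpha=\pi(P_{A_\alpha}).\]
In particular $a_\kappa=1$. If $\alpha<\beta$ are columns of a condition in $G$ of height $n$, then $A_\alpha\setminus A_\beta\subs n$. Also $A_\beta\setminus A_\alpha$ is infinite, because one can always add a row that is $0$ up to and including $\alpha$ and $1$ afterwards. So $(a_\alpha)_{\alpha\leq\kappa}$ is strictly increasing. We use the same letters for objects in the extension and for their names.

\begin{theorem}[{\cite[Theorem 1.4]{Wof}}]\label{lim}
$T_\kappa$ forces that $\Pc$ contains a $\lambda$-limit for every regular uncountable $\lambda\leq\kappa$; in fact, $a_\lambda$ is the least upper bound of $(a_\alpha)_{\alpha<\lambda}$ in $\Pc$. It also forces $\cc\leq\mu$, where $\mu$ is the value of $\kappa^{\aleph_0}$ in the ground model.
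\end{theorem}
\begin{proof}
A ccc poset of size $\kappa$ has at most $\kappa^{\aleph_0}$ nice names for subsets of $\omega$, which gives the last assertion.

Suppose that in some generic extension an upper bound $c$ of $(a_\alpha)_{\alpha<\lambda}$ does not satisfy $a_\lambda\leq c$. Lift $1-c$ to an operator $S\in\Bc$. Then for some rational $\epsilon>0$, some condition $e$ forces
\[\text{``$SP_{A_\alpha}$ is compact for all $\alpha<\lambda$, and $\|\pi(SP_{A_\lambda})\|>\epsilon$.''}\]
Work in the ground model. For each $\alpha<\lambda$, Lemma \ref{tail}(a) gives an extension $f_\alpha:F_\alpha\times n_\alpha\to2$ of $e$ with $\alpha,\lambda\in F_\alpha$ and
\begin{equation}\label{small}
f_\alpha\Vdash\|SP_{A_\alpha\setminus n_\alpha}\|\leq\epsilon.
\end{equation}
Take $J\subs\lambda$ and $f:R\times n\to2$ from Lemma \ref{root}, and note that $\lambda,\kappa\in R$. By Lemma \ref{tail}(b), some extension $g:E\times m\to2$ of $f$ satisfies
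\begin{equation}\label{large}
g\Vdash\|SP_{A_\lambda\cap[n,m)}\|>\epsilon.
\end{equation}

The sets $F_\alpha\setminus R$ $(\alpha\in J)$ are pairwise disjoint, $E$ is finite, and $J$ is unbounded in $\lambda$. So we can pick $\alpha\in J$ above every element of $R\cap\lambda$ with $F_\alpha\cap E=R$. Complete $g\cup f_\alpha$ to a matrix $h:(E\cup F_\alpha)\times m\to2$ by letting each unfinished column copy the next column of the root:
\[h(\xi,k)=g\bigl(\min\{\rho\in R:\rho\geq\xi\},\,k\bigr)\qquad(\xi\in F_\alpha,\ n\leq k<m).\]
For $\xi\in R$ this agrees with $g$. Now $h\leq g$ because no rows were added to $g$. Since $g\leq f$, rows $n,\dots,m-1$ of $g$ are nondecreasing on $R$. Hence those of $h$ are nondecreasing on $F_\alpha$, and $h\leq f_\alpha$. But column $\alpha$ copies column $\lambda$, so
\[h\Vdash A_\lambda\cap[n,m)\subs A_\alpha\setminus n.\]
This contradicts \eqref{small} and \eqref{large}.
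\end{proof}

\begin{cor}[{\cite[Corollaries 1.5 and 1.6]{Wof}}]
It is consistent with ZFC that $\Pc$ has a limit of length less than $\cc$, and two maximal chains that are not isomorphic.
\end{cor}
\begin{proof}
We deduce this as Wofsey does. After forcing with $T_{\omega_2}$ there is an $\omega_1$-limit, and $\cc\geq\aleph_2$. The strictly increasing sequences $(a_\alpha+1-a_{\omega_1})_{\alpha<\omega_1}$ and $(a_\alpha)_{\alpha<\omega_2}$ both have least upper bound $1$. Extend each to a maximal chain. With their top elements removed, these chains have cofinalities $\omega_1$ and $\omega_2$.
\end{proof}

\section{Generic maximal aofs}

Following \cite{Wof}, call a set of pairwise orthogonal nonzero elements of $\Pc$ an \emph{almost orthogonal family}, or aof.

Let $\Xc$ be a nonempty family of pairwise disjoint uncountable sets. A condition in $U_\Xc$ is a matrix $f:F\times n\to2$ with $F\subs\bigcup\Xc$ finite and $n\in\omega$. This time $g\leq f$ if $g$ contains $f$ as a submatrix and, for every $X\in\Xc$, each new row has at most one $1$ in the columns $F\cap X$. The remarks on adding rows and columns, Lemma \ref{root} and the ccc hold with the same proofs. Define $A_x$ and $a_x$ from the generic matrix as before. Each $A_x$ is infinite, and $A_x\cap A_y$ is finite for distinct $x,y\in X\in\Xc$. Thus $\{a_x:x\in X\}$ is an aof of size $|X|$.

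\begin{theorem}[{\cite[Theorem 1.7]{Wof}}]
$U_\Xc$ forces that $\{a_x:x\in X\}$ is a maximal aof for every $X\in\Xc$. It also forces $\cc\leq\mu$, where $\mu$ is the value of $|\bigcup\Xc|^{\aleph_0}$ in the ground model.
\end{theorem}
\begin{proof}
The bound on $\cc$ again follows by counting nice names.

If maximality fails for $X$, lift a nonzero projection orthogonal to all $a_x$ $(x\in X)$ to an operator $S$. Some condition $e$ then forces
\[\text{``$SP_{A_x}$ is compact for all $x\in X$, and $\|\pi(S)\|=1$.''}\]
For $\aleph_1$ many $x\in X$, use Lemma \ref{tail}(a) to choose an extension $f_x:F_x\times n_x\to2$ of $e$ with $x\in F_x$ that forces $\|SP_{A_x\setminus n_x}\|\leq1/2$. Take $J$ and $f:R\times n\to2$ from Lemma \ref{root}, and let $B$ name $\omega\setminus\bigcup_{y\in R\cap X}A_y$. As $R$ is finite, $f$ forces $\pi(SP_B)=\pi(S)$. By Lemma \ref{tail}(b), some extension $g:E\times m\to2$ of $f$ forces $\|SP_{B\cap[n,m)}\|>1/2$.

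Pick $x\in J\setminus R$ with $F_x\cap E=R$. Complete $g\cup f_x$ to $h:(E\cup F_x)\times m\to2$ by setting, for $n\leq k<m$,
\[h(x,k)=1\iff g(y,k)=0\text{ for all }y\in R\cap X,\]
and putting $0$ in all other empty places. Then $h\leq g$. Also $h\leq f_x$, because $g\leq f$ and we have inserted $1$'s only in column $x$, in rows with no $1$ on $R\cap X$. But $h$ forces $B\cap[n,m)\subs A_x\setminus n$, which contradicts the choices of $f_x$ and $g$.
\end{proof}

\begin{cor}[{\cite[Corollary 1.8]{Wof}}]
It is consistent with ZFC that some maximal aof has size $\aleph_1<\cc$.
\end{cor}
\begin{proof}
Let $\Xc$ consist of two disjoint sets of sizes $\aleph_1$ and $\aleph_2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bic}
T. Bice, \emph{Filters in C$^*$-algebras}, Canad. J. Math. \textbf{65} (2013), 485--509; arXiv:1109.6077.

\bibitem{BCM}
J. Brendle, M. A. Cardona, and D. A. Mej\'ia, \emph{Filter-linkedness and its effect on preservation of cardinal characteristics}, Ann. Pure Appl. Logic \textbf{172} (2021), 102856; arXiv:1809.05004.

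\bibitem{Had}
D. Hadwin, \emph{Maximal nests in the Calkin algebra}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1109--1113.

\bibitem{Hec}
S. H. Hechler, \emph{Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families}, General Topology and Appl. \textbf{2} (1972), 139--149.

\bibitem{Kun}
K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Mej}
D. A. Mej\'ia, \emph{Matrix iterations with vertical support restrictions}, Proceedings of the 14th and 15th Asian Logic Conferences, World Scientific, 2019; arXiv:1803.05102.

\bibitem{Mil}
A. W. Miller, \emph{Some properties of measure and category}, Trans. Amer. Math. Soc. \textbf{266} (1981), 93--114.

\bibitem{Wof}
E. Wofsey, \emph{$P(\omega)/{\rm fin}$ and projections in the Calkin algebra}, Proc. Amer. Math. Soc. \textbf{136} (2008), 719--726; arXiv:math/0702309.

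\end{thebibliography}

\end{document}
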